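# Stein variational gradient descent: spurious saddles rule out polynomial rates for the last iterate and for time-uniform propagation of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein variational gradient descent (SVGD) drives the kernelized Stein discrepancy (KSD) to zero at the rate $T^{-1/2}$, on average over $[0,T]$. For the Gaussian and inverse multiquadric kernels, it has remained open whether the state at time $T$ obeys a polynomial rate, and whether $N$ particles stay polynomially close to their mean-field limit at all times. We answer both questions negatively, in every dimension $d\ge2$. For the Gaussian kernel, over strongly log-concave targets close to the standard normal law and initial laws close to the target, the worst-case KSD at time $T$ is at least $c/\sqrt{\log T}$. The worst-case time-uniform error of the mean-field approximation is at least $c/\sqrt{\log\log N}$. Polynomial rates also fail for one fixed smooth strongly log-concave target and, without log-concavity, for one fixed target and initial law. The proofs construct unstable near-equilibria, which resemble the KSD pathologies analyzed by Bénard, Staber and Da Veiga (2023) and which the flow can leave at a prescribed late time.

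## 1 Introduction

In Bayesian inference, the posterior $\mathbb P$ is usually known only up to a constant, and must be approximated by a finite set of points. SVGD (Liu and Wang, 2016) is a popular deterministic method for this task. It moves $N$ interacting particles along a velocity field whose norm is the KSD of their empirical measure. Its convergence theory rests on an entropy identity. For the mean-field flow $(\mathbb Q_t)$, this identity gives

$$\frac1T\int_0^T \mathrm{KSD}^2(\mathbb P,\mathbb Q_t)\,dt\le \frac{\mathrm{KL}(\mathbb Q_0|\mathbb P)}{T}.\tag{1}$$

See Liu (2017), and Korba et al. (2020) and Salim et al. (2022) for discrete time. For the empirical measure $\mathbb Q^N_t$ of the particles, Shi and Mackey (2023) obtained the first rate. Banerjee et al. (2024, Theorem 1) improved it to

$$\frac1T\int_0^T \mathbb E[\mathrm{KSD}^2(\mathbb P,\mathbb Q^N_t)]\,dt\le \frac{\mathrm{KL}(\mathbb L|\mathbb P^{\otimes N})}{NT}+\frac CN,\tag{2}$$

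where $\mathbb L$ is the smooth joint initial law, the kernel is smooth and translation invariant, and $\Delta\log p$ is bounded below for the target density $p$.

Both bounds are time averages, whereas one normally uses the final state. This leaves two questions. Does the last iterate converge at a polynomial rate? Does the particle system remain within $N^{-c}$ of the mean-field flow for all times?

The mean-field flow is known to converge without a rate (Lu et al., 2019), and Carrillo and Skrzeczkowski (2023) prove stability over long finite horizons near the target. Chizat et al. (2026) obtain local last-iterate rates for Riesz-type kernels on the torus. Time-uniform propagation of chaos was established for Gaussian targets and bilinear kernels by Liu et al. (2023), and is studied more broadly by Balasubramanian et al. (2026). Other recent results modify the algorithm. Banerjee and Kim (2026) add Langevin noise and obtain last-iterate convergence and polynomial time-uniform rates, while Teolis and de Hoop (2026) use a kernel adapted to the target. To our knowledge, both questions are open for plain SVGD with the Gaussian or inverse multiquadric (IMQ) kernel.

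Our construction has a parallel in the analysis of Stein thinning by Bénard et al. (2023). They prove that samples placed at local minima or saddle points of $p$ can have a spuriously small KSD, as observed by Korba et al. (2021). They also show that positive second derivatives of $\log p$ detect such samples. In our dynamical setting, a law with excess mass in the troughs of a fine ripple of $p$ has a tiny KSD, so SVGD barely moves it. The positive curvature of the ripple in these troughs makes the law unstable.

Section 2 constructs these spurious saddles and shows that the escape time can be prescribed. Section 3 deduces that both questions have a negative answer. Its last result also uses the blindness of the score to the weights of distant modes (Wenliang and Kanagawa, 2020; Bénard et al., 2023). All proofs are in Appendices A–D. We first fix the notation.

**Kernelized Stein discrepancy.** Throughout, $d\ge2$, and $k(x,y)=\kappa(x-y)$ is a fixed kernel satisfying the following condition.

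**Assumption 1.1.** We have $\kappa(x)=\int e^{i\omega\cdot x}\rho(\omega)\,d\omega$, where $\rho$ is even and bounded below by a positive constant on each ball. Moreover, $\int e^{c_0|\omega|^\alpha}\rho(\omega)\,d\omega<\infty$ for some $c_0>0$ and $\alpha\in(0,2]$.

For any bandwidth, this holds with $\alpha=2$ for the Gaussian kernel and with $\alpha=1$ for the IMQ kernel. Let $\mathcal H=\mathcal H(k)^d$ be the reproducing kernel Hilbert space of vector fields, with norm $\|\cdot\|$. Its elements are the real fields $f(x)=\int e^{i\omega\cdot x}\hat f(\omega)\,d\omega$ with $\|f\|^2=\int|\hat f|^2/\rho<\infty$. By the Cauchy–Schwarz inequality,

$$\int e^{c_0|\omega|^\alpha/2}|\hat f(\omega)|\,d\omega\le C\|f\|.\tag{3}$$

Thus $f$ is smooth, $\|f\|_{C^3}\le C\|f\|$, and $f$ and $\nabla f$ vanish at infinity.

Write $s_p=\nabla\log p$ for the score and $\mathcal T_pf=\operatorname{div}(pf)/p$ for the Langevin Stein operator. Set

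$$\xi_x=s_p(x)k(x,\cdot)+\nabla_xk(x,\cdot),\qquad F(\mathbb Q)=\int\xi_x\,d\mathbb Q(x)\in\mathcal H.$$

Then $\langle F(\mathbb Q),f\rangle=\int\mathcal T_pf\,d\mathbb Q$, and $\mathrm{KSD}(\mathbb P,\mathbb Q)=\|F(\mathbb Q)\|$ (see Gorham and Mackey, 2017).

**SVGD dynamics.** We work in continuous time. The flow started at $\mathbb Q_0$ is the pushforward $\mathbb Q_t=(\Phi_t)_\#\mathbb Q_0$, where

$$\partial_t\Phi_t=\varphi_t\circ\Phi_t,\qquad \varphi_t=F(\mathbb Q_t),\qquad \Phi_0=\mathrm{id}.\tag{4}$$

If the initial law is the empirical measure of $N$ points, this is the particle system, and we write $\mathbb Q_t^N$. Suppose that $s_p$ is Lipschitz and $\mathbb Q_0$-integrable. Then (4) is an ordinary differential equation for $\Phi_t-\mathrm{id}$ in the space of bounded continuous maps. Its right side is Lipschitz on bounded sets and grows at most linearly, so it has a unique global solution.

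We fix any $\delta\in(0,1/2]$. Positive constants $c,C$ may change from line to line, and depend only on $d,k,\delta$ unless stated otherwise.

## 2 Analysis of Spurious Saddles

All our results use the following family of targets, where $\gamma$ is the standard Gaussian density on $\mathbb R^d$ and $x^{(1)}$ is the first coordinate of $x$.

**Example 1 (Rippled Gaussian).** Let $n_1,\dots,n_j$ be positive integers with $n_{i+1}\ge2n_i$. Let $w_1,\dots,w_j>0$ satisfy $\sum_iw_in_i^2\le\delta/4$. With $a=\delta/2$, define $\mathbb P$ and $\mathbb Q^\star$ by the densities

$$p(x)\propto\gamma(x)\Big(1+\sum_{i=1}^jw_i\cos(n_ix^{(1)})\Big),\qquad q^\star(x)\propto p(x)\big(1-a\cos(n_jx^{(1)})\big).$$

Direct computation gives $s_p(0)=0$, $\chi^2(\mathbb Q^\star|\mathbb P)\le\delta/4$, and

$$(1-\delta)I\preceq-\nabla^2\log p\preceq(1+\delta)I,\qquad \|\nabla^3\log p\|_\infty\le C\Big(1+\sum_iw_in_i^3\Big).\tag{5}$$

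The target is therefore strongly log-concave, and $\mathbb Q^\star$ overweights the troughs of its finest ripple.

### 2.1 Low KSD and instability

Differentiating $\varphi_t$ along (4) gives

$$\dot\varphi_t=M(\mathbb Q_t)\varphi_t,\qquad\text{where}\quad\langle g,M(\mathbb Q)f\rangle=\int f\cdot\nabla(\mathcal T_pg)\,d\mathbb Q.\tag{6}$$

For the targets above, $M(\mathbb Q)$ is the $\mathbb Q$-average of the operators $M_x:f\mapsto f(x)\cdot\nabla_x\xi_x$. These have rank at most $d$ and trace norm at most $C(1+|x|)$.

At the target, $\langle f,M(\mathbb P)f\rangle=-\int(\mathcal T_pf)^2d\mathbb P\le0$. This linearization, and the failure of geodesic convexity in the geometry of SVGD, are studied by Duncan et al. (2023). We look for laws with almost zero KSD at which the sign is reversed.

**Definition 2.1.** Let $\eta\in(0,1]$ and $r>0$. A law $\mathbb Q^\star$ is an *$(\eta,r)$-saddle* if $\mathrm{KSD}(\mathbb P,\mathbb Q^\star)\le\eta$ and $\|M(\mathbb Q^\star)-S\|_{\rm op}\le\eta$ for some compact self-adjoint operator $S$ with largest eigenvalue $r$.

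**Theorem 2.2 (Spurious saddles).** *In Example 1, let $S$ be the symmetric part of $M(\mathbb Q^\star)$. There are $c_\star,n_\star>0$, depending only on $d,k,\delta$ and $(w_i,n_i)_{i<j}$, such that for $n_j\ge n_\star$ the law $\mathbb Q^\star$ is an $(\eta,r)$-saddle with*

$$\eta=Ce^{-cn_j^\alpha},\qquad r\ge c_\star w_jn_j^2.$$

The proof is in Appendix A. The KSD is small because the kernel hardly sees the frequency $n_j$. The instability is governed instead by the curvature $w_jn_j^2$ of the ripple, which can stay constant as $n_j$ grows. It is detected by a circulation that preserves the smooth part of the target, and this is where we need $d\ge2$.

### 2.2 Delayed escape

A typical perturbation of a saddle leaves it quickly. The next result tunes the perturbation so that the escape occurs at a given time. For $\zeta\in\mathcal H$, write $\mathbb Q^\zeta=(\mathrm{id}+\zeta)_\#\mathbb Q^\star$.

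**Theorem 2.3 (Delayed escape).** *For each $K>0$ there are $c_1,c,C>0$, depending only on $d,k,K$, with the following property. Suppose that $\log p$ is $C^3$, $s_p(0)=0$, $\|\nabla^2\log p\|_\infty\le2$ and $\|\nabla^3\log p\|_\infty\le\Lambda$, where $\Lambda\ge1$. Let $\mathbb Q^\star$ be any $(\eta,r)$-saddle with $\int|x|^2d\mathbb Q^\star\le K$. Suppose that*

$$T\ge\max(1,1/r),\qquad\Lambda\eta T^2\le c_1r^2.\tag{7}$$

*Let $E$ be the span of the eigenvectors of $S$ with eigenvalue at least $1/T$. Then there are $\zeta,\zeta'\in E$, with $\|\zeta\|\le6\eta T$ and $\|\zeta'-\zeta\|\le e^{-rT}$, such that the flows $\mathbb Q_t$ and $\mathbb Q'_t$ started at $\mathbb Q^\zeta$ and $\mathbb Q^{\zeta'}$ satisfy:*

*(i) $\mathrm{KSD}(\mathbb P,\mathbb Q_t)\le12\eta$ for all $t\le T$;*

*(ii) $\mathrm{KSD}(\mathbb P,\mathbb Q'_T)\ge cr^2/\Lambda$;*

*(iii) for some compactly supported $1$-Lipschitz function $u$ with $|u|\le1$, and all $t\le T$,*

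$$\int u\,d(\mathbb Q'_t-\mathbb Q_t)\ge c\,\frac{r^3}{\Lambda}\,e^{-r(T-t)}.$$

Theorem 2.3 is proved in Appendix B. It requires no spectral gap, and $\mathbb Q^\star$ may be an empirical measure. For a single ripple of frequency $n$ and constant curvature, it produces an escape of size $c/n$ after a time as long as $e^{cn^\alpha}$. The two initial laws then differ by an amount that is doubly exponentially small in $n^\alpha$.

## 3 Lower Bounds for SVGD

Let $\mathcal C_\delta$ be the class of pairs $(\mathbb P,\mathbb Q_0)$ with $C^\infty$ densities such that

$$s_p(0)=0,\qquad(1-\delta)I\preceq-\nabla^2\log p\preceq(1+\delta)I,\qquad\chi^2(\mathbb Q_0|\mathbb P)\le\delta.$$

Since $\mathrm{KL}\le\chi^2$, the right side of (1) is at most $\delta/T$ on this class.

### 3.1 Last iterate

**Theorem 3.1 (Mean-field flow).** *For every sufficiently large $T$,*

$$\sup_{(\mathbb P,\mathbb Q_0)\in\mathcal C_\delta}\mathrm{KSD}(\mathbb P,\mathbb Q_T)\ge\frac{c}{(\log T)^{1/\alpha}}.$$

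Thus the time average in (1) cannot be removed, even at the price of a smaller power of $T$. The same is true of (2), with a number of particles polynomial in $T$.

**Theorem 3.2 (Finite particles).** *Let $T$ be sufficiently large and $N\ge T^5$. There are a target as in $\mathcal C_\delta$ and an exchangeable initial law $\mathbb L$, with a smooth density and $\mathrm{KL}(\mathbb L|\mathbb P^{\otimes N})\le\delta N$, such that almost surely*

$$\mathrm{KSD}(\mathbb P,\mathbb Q_T^N)\ge\frac{c}{(\log T)^{1/\alpha}}.$$

For this very system, (2) bounds the expected time average of the squared KSD by $C/T$.

### 3.2 Propagation of chaos

From now on, the particles start independently from $\mathbb Q_0$. Let $d_{\rm BL}(\mathbb Q,\mathbb Q')$ be the supremum of $\int u\,d(\mathbb Q-\mathbb Q')$ over $1$-Lipschitz functions with $|u|\le1$. Lower bounds in this distance also hold in the Wasserstein distances $W_1$ and $W_2$. A bar denotes a time average, as in $\overline{\mathbb Q}_t=t^{-1}\int_0^t\mathbb Q_s\,ds$.

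**Theorem 3.3 (Time-uniform error).** *For every sufficiently large $N$,*

$$\sup_{\mathcal C_\delta}\ \sup_{t>0}\ \mathbb E\big[d_{\rm BL}(\mathbb Q_t^N,\mathbb Q_t)\big]\ge\frac{c}{(\log\log N)^{1/\alpha}},$$

$$\sup_{\mathcal C_\delta}\ \sup_{t>0}\ \mathbb E\big[d_{\rm BL}(\overline{\mathbb Q}{}_t^N,\overline{\mathbb Q}_t)\big]\ge\frac{c}{\log N\,(\log\log N)^{1/\alpha}}.$$

The first bound excludes even a negative power of $\log N$. The second shows that time averaging does not restore a polynomial rate. Both errors appear at a time of order $\log N$. Theorems 3.1–3.3 are proved in Appendix C.

### 3.3 Fixed targets

The targets above depend on the horizon, and their third derivatives grow with it. Neither feature is needed to exclude polynomial rates.

**Theorem 3.4 (One log-concave target).** *There is a target $\mathbb P$ as in $\mathcal C_\delta$, with each derivative of $\log p$ of order at least two bounded, and there are sequences $T_j,N_j\to\infty$ such that*

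$$\sup_{\mathbb Q_0}\mathrm{KSD}(\mathbb P,\mathbb Q_{T_j})\ge e^{-C(\log\log T_j)^2},\qquad\sup_{\mathbb Q_0}\ \sup_{t>0}\ \mathbb E\big[d_{\rm BL}(\mathbb Q_t^{N_j},\mathbb Q_t)\big]\ge e^{-C(\log\log\log N_j)^2},$$

*where the suprema are over the laws $\mathbb Q_0$ with $(\mathbb P,\mathbb Q_0)\in\mathcal C_\delta$.*

One might still hope for rates whose constants depend arbitrarily on both $\mathbb P$ and $\mathbb Q_0$. For multimodal targets this fails too. Distant modes evolve almost independently, so each mode can carry its own delayed escape.

**Theorem 3.5 (One target and one initial law).** *Let $b$ be any positive function decreasing to zero. There are a smooth target with $\nabla^2\log p$ bounded, and a smooth initial density with $\chi^2(\mathbb Q_0|\mathbb P)<\infty$, such that*

$$\mathrm{KSD}(\mathbb P,\mathbb Q_t)\ge\frac{b(t)}{(\log t)^{1/\alpha}}$$

*for an unbounded set of times $t$, and*

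$$\sup_{t>0}\mathbb E\big[d_{\rm BL}(\mathbb Q_t^N,\mathbb Q_t)\big]\ge\frac{b(N)}{(\log\log N)^{1/\alpha}}$$

*for infinitely many $N$.*

These two theorems are proved in Appendix D.

## 4 Conclusion

A small KSD does not prevent a law from being unstable under SVGD. For the Gaussian and IMQ kernels, this rules out polynomial last-iterate rates and polynomial time-uniform propagation of chaos, under the assumptions that give the averaged bounds (1) and (2). Polynomial guarantees therefore need an additional ingredient, such as selecting the iterate, adding noise, changing the kernel, or restricting the target further.

Our results concern continuous time and a fixed bandwidth, and the initial particles in Theorem 3.2 are not independent. We do not prove matching upper bounds. In particular, we leave open whether the suprema in Theorems 3.1 and 3.3 tend to zero at all.

# Appendix

## A Proof of Theorem 2.2

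Write $[f,g]=(f\cdot\nabla)g-(g\cdot\nabla)f$ and $|f|_*=\int e^{c_0|\omega|^\alpha/8}|\hat f(\omega)|\,d\omega$.

**Lemma 1.** *For $f,g\in\mathcal H$, we have $|f|_*\le C\|f\|$, $|[f,g]|_*\le C\|f\|\|g\|$, and*

$$\mathcal T_p[f,g]=f\cdot\nabla\mathcal T_pg-g\cdot\nabla\mathcal T_pf.$$

*Proof of Theorem 2.2.* Put $n=n_j$, $w=w_j$ and $h=1+\sum_{i<j}w_i\cos(n_ix^{(1)})$. Then

$$p=\gamma\,\big(h+w\cos(nx^{(1)})\big)/Z_p,\qquad q^\star=p\,\big(1-a\cos(nx^{(1)})\big)/Z,$$

where $Z,Z_p\in[3/4,5/4]$.

*Small discrepancy.* For any field $f$ with $|f|_*<\infty$, integration by parts gives

$$\int\mathcal T_pf\,d\mathbb Q^\star=-\frac{an}{Z}\int f^{(1)}\,p\,\sin(nx^{(1)})\,dx.$$

We have $n_i\le n/2$ for $i<j$, and $\cos(ny)\sin(ny)=\frac12\sin(2ny)$. Hence $p\sin(nx^{(1)})=\gamma\sum_\nu\beta_\nu e^{i\nu x^{(1)}}$, where every frequency satisfies $|\nu|\ge n/2$ and $\sum_\nu|\beta_\nu|\le C$.

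With $e_1$ the first basis vector, the integral of $e^{i\omega\cdot x+i\nu x^{(1)}}$ against $\gamma$ is $e^{-|\omega+\nu e_1|^2/2}$. This is at most $e^{-n^2/32}$ when $|\omega|\le n/4$. Splitting the Fourier integral of $f$ at $|\omega|=n/4$, we obtain

$$\Big|\int\mathcal T_pf\,d\mathbb Q^\star\Big|\le Cn\big(e^{-n^2/32}+e^{-c_0(n/4)^\alpha/8}\big)|f|_*\le Ce^{-cn^\alpha}|f|_*.\tag{8}$$

By Lemma 1, this bounds the KSD. The same lemma gives

$$\langle g,M(\mathbb Q^\star)f\rangle-\langle f,M(\mathbb Q^\star)g\rangle=\int\mathcal T_p[f,g]\,d\mathbb Q^\star.$$

Applying (8) to $[f,g]$ yields $\|M(\mathbb Q^\star)-S\|_{\rm op}\le Ce^{-cn^\alpha}$.

*Instability.* Fix a nonzero real Schwartz function $\psi$ with compactly supported Fourier transform, and define

$$f=\frac1{\gamma h}\big(\partial_2(\gamma h^2\psi),\,-\partial_1(\gamma h^2\psi),\,0,\dots,0\big).$$

Explicitly, $f^{(1)}=h(\partial_2\psi-x^{(2)}\psi)$ and $f^{(2)}=-h\partial_1\psi-2\psi\partial_1h+x^{(1)}h\psi$. Thus $\hat f$ is bounded with compact support, and $f\in\mathcal H$ by Assumption 1.1. The field $f$ does not depend on $n$ or $w$. Also $f^{(1)}\not\equiv0$, since $\gamma\psi$ is not constant in $x^{(2)}$.

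By construction $\operatorname{div}(\gamma hf)=0$, so

$$p\,\mathcal T_pf=\frac w{Z_p}\Big(-n\gamma f^{(1)}\sin(nx^{(1)})+\cos(nx^{(1)})\operatorname{div}(\gamma f)\Big).$$

Another integration by parts gives

$$\begin{aligned}\langle f,Sf\rangle&=-\int(\mathcal T_pf)^2\,d\mathbb Q^\star-\frac{an}Z\int f^{(1)}\sin(nx^{(1)})\,p\,\mathcal T_pf\,dx\\&=\frac{awn^2}{ZZ_p}\int(f^{(1)})^2\sin^2(nx^{(1)})\,\gamma\,dx+O(w^2n^2+wn),\end{aligned}$$

where the implied constant depends on $f$. As $n\to\infty$, the last integral tends to $\frac12\int(f^{(1)})^2\gamma>0$. Since $w\le n^{-2}$, we get $\langle f,Sf\rangle\ge c_\star wn^2\|f\|^2$ for $n\ge n_\star$. The operator $S$ is compact, so its largest eigenvalue is at least $c_\star wn^2$. ∎

*Proof of Lemma 1.* The first bound follows from (3). For the second, products become convolutions in Fourier space, and $|\omega+\omega'|^\alpha\le2|\omega|^\alpha+2|\omega'|^\alpha$. Each factor therefore carries a weight at most $(1+|\omega|)e^{c_0|\omega|^\alpha/4}$, which (3) controls.

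For the identity, note that $\operatorname{div}[f,g]=f\cdot\nabla\operatorname{div}g-g\cdot\nabla\operatorname{div}f$. Since $\nabla s_p$ is symmetric, we also have $s_p\cdot[f,g]=f\cdot\nabla(s_p\cdot g)-g\cdot\nabla(s_p\cdot f)$. Adding the two gives the claim. ∎

## B Proof of Theorem 2.3

**Lemma 2.** *Under the assumptions of Theorem 2.3, let $\Psi,\Psi'$ be maps within uniform distance $1$ of the identity. Then*

$$\|M(\Psi_\#\mathbb Q^\star)-M(\Psi'_\#\mathbb Q^\star)\|_{\rm op}\le C\Lambda\|\Psi-\Psi'\|_\infty.\tag{9}$$

*For $\zeta,\zeta'\in\mathcal H$ with $\|\zeta\|_\infty,\|\zeta'\|_\infty\le1$,*

$$\|F(\mathbb Q^{\zeta'})-F(\mathbb Q^\zeta)-M(\mathbb Q^\star)(\zeta'-\zeta)\|\le C\Lambda(\|\zeta\|+\|\zeta'\|)\|\zeta'-\zeta\|.\tag{10}$$

Step 1 below is a retraction argument in the manner of Ważewski (1947). Step 2 is the classical passage from linear to nonlinear instability along the fastest mode, as in Guo and Strauss (1995).

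*Proof of Theorem 2.3.* We have $r\le\|M(\mathbb Q^\star)\|_{\rm op}+1\le C$. By (7), $\Lambda\eta T^2$ is therefore as small as we wish when $c_1$ is small.

**Step 1: a solution that waits.** Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $E$. Set $\mathcal B=\{\zeta\in E:\|S\zeta\|\le6\eta\}$, so that $\|\zeta\|\le6\eta T$ on $\mathcal B$. For $\zeta\in\mathcal B$, consider the flow from $\mathbb Q^\zeta$. Write it as $\mathbb Q_t=(\Psi_t)_\#\mathbb Q^\star$, where $\Psi_t=\Phi_t\circ(\mathrm{id}+\zeta)$. By (10),

$$\|\varphi_0-S\zeta\|\le\eta+6\eta^2T+C\Lambda\eta^2T^2\le2\eta.\tag{11}$$

In particular $\|\varphi_0\|\le8\eta$ and $\|(I-\Pi)\varphi_0\|\le2\eta$.

As long as $t\le T$ and $\|\varphi_s\|\le12\eta$ on $[0,t]$, we have $\|\Psi_t-\mathrm{id}\|_\infty\le C\eta T\le1/2$. By (6) and (9), it follows that

$$\|\dot\varphi_t-S\varphi_t\|\le12\eta\,(\eta+C\Lambda\eta T)\le\eta/T.\tag{12}$$

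On $E^\perp$, the operator $e^{tS}$ has norm at most $e$ for $0\le t\le T$. Duhamel's formula then gives $\|(I-\Pi)\varphi_t\|\le3e\eta<9\eta$.

Let $\tau(\zeta)$ be the first time at which $\|\Pi\varphi_t\|\ge3\eta$. By continuity, the preceding bounds show that $\|\varphi_t\|\le12\eta$ for all $t\le\min(\tau(\zeta),T)$.

Suppose that $\tau(\zeta)\le T$ for every $\zeta\in\mathcal B$. If $\|\Pi\varphi_\tau\|=3\eta$, then (12) gives

$$\frac d{dt}\|\Pi\varphi_t\|\Big|_{t=\tau}\ge\frac{3\eta}T-\frac\eta T>0.$$

Otherwise $\tau=0$ and $\|\Pi\varphi_0\|>3\eta$. In both cases, continuous dependence on $\zeta$ shows that $\tau$ is continuous at $\zeta$. Hence $G(\zeta)=\Pi\varphi_{\tau(\zeta)}$ is a continuous map from $\mathcal B$ to $E\setminus\{0\}$.

On $\partial\mathcal B$, (11) gives $\tau=0$ and $\langle G(\zeta),S\zeta\rangle>0$. In the variable $S\zeta$, the set $\mathcal B$ is a ball, and $G$ points outward on its boundary. Brouwer's theorem forces $G$ to vanish somewhere, which is a contradiction.

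Some $\zeta\in\mathcal B$ therefore has $\tau(\zeta)>T$. We fix it, and (i) follows.

**Step 2: a solution that escapes.** Let $v\in E$ be a unit vector with $Sv=rv$. For a small constant $\varepsilon>0$, chosen before $c_1$, set

$$y_t=\frac{\varepsilon r}\Lambda e^{-r(T-t)},\qquad\zeta'=\zeta+y_0v.$$

Then $\|\zeta'-\zeta\|\le e^{-rT}$. Primes refer to the flow from $\mathbb Q^{\zeta'}$. Put $z_t=\varphi'_t-\varphi_t$ and $D_t=\|\Psi'_t-\Psi_t\|_\infty$. By (10),

$$\|z_0-ry_0v\|\le C\Lambda(\eta T+y_0)y_0.$$

By (4) and (i), $D_t\le Cy_0+C\int_0^t(\|z_s\|+\eta D_s)\,ds$.

Consider times $t\le T$ such that $\|z_s\|\le2ry_s$ on $[0,t]$. Since $\eta T\le1$, Grönwall's lemma gives $D_t\le Cy_t\le1/2$. From (6),

$$\dot z_t-Sz_t=\big(M(\mathbb Q'_t)-S\big)z_t+\big(M(\mathbb Q'_t)-M(\mathbb Q_t)\big)\varphi_t.$$

By (9), the right side has norm at most $C\Lambda\big((\eta T+y_t)ry_t+\eta y_t\big)$.

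Now use $\|e^{tS}\|_{\rm op}=e^{rt}$, the identity $e^{r(t-s)}y_s=y_t$, and the bound $\int_0^try_s\,ds\le y_t$. Duhamel's formula yields

$$\|z_t-ry_tv\|\le C\Lambda(\eta T^2+y_t)\,y_t\le C(c_1r+\varepsilon)\,ry_t\le\tfrac14ry_t,\tag{13}$$

when $\varepsilon$ and $c_1$ are small. This strictly improves the assumed bound on $z$, so (13) holds on all of $[0,T]$.

By (7), $\eta\le c_1r^2/\Lambda$. Taking $c_1\le\varepsilon/48$, we obtain $\|\varphi'_T\|\ge\frac34ry_T-12\eta\ge\varepsilon r^2/(2\Lambda)$. This proves (ii).

**Step 3: a bounded test function.** By (13),

$$\int\mathcal T_pv\,d(\mathbb Q'_t-\mathbb Q_t)=\langle v,z_t\rangle\ge\tfrac34ry_t.$$

Moreover, $|\mathcal T_pv(x)|+|\nabla\mathcal T_pv(x)|\le C(1+|x|)$. For $R\ge2$, let $\theta$ be a smooth cutoff equal to $1$ on $\{|x|\le R\}$ and supported in $\{|x|\le2R\}$, with $0\le\theta\le1$ and $|\nabla\theta|\le1$. Coupling the two laws through $\mathbb Q^\star$ gives

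$$\Big|\int(1-\theta)\mathcal T_pv\,d(\mathbb Q'_t-\mathbb Q_t)\Big|\le CD_t\int_{|x|\ge R-1}(1+|x|)\,d\mathbb Q^\star\le\frac{Cy_t}R.$$

For $R=C'/r$ with $C'$ large, this is at most $ry_t/4$. The function $u=cr\,\theta\,\mathcal T_pv$, with $c$ small, is $1$-Lipschitz and bounded by $1$. It satisfies $\int u\,d(\mathbb Q'_t-\mathbb Q_t)\ge cr^2y_t/2$, which is (iii). ∎

*Proof of Lemma 2.* For unit vectors $f,g\in\mathcal H$, both $|\nabla^2\mathcal T_pg(x)|$ and $|\nabla(f\cdot\nabla\mathcal T_pg)(x)|$ are at most $C(\Lambda+|x|)$. The second bound and the mean value theorem give (9).

For (10), pair the expression with $g$. With $\zeta_s=\zeta+s(\zeta'-\zeta)$, the result is

$$\int_0^1\!\!\int(\zeta'-\zeta)(x)\cdot\big[\nabla\mathcal T_pg(x+\zeta_s(x))-\nabla\mathcal T_pg(x)\big]\,d\mathbb Q^\star(x)\,ds,$$

and the first bound applies. ∎

## C Proofs of Theorems 3.1, 3.2 and 3.3

**Lemma 3.** *Let $\|\zeta\|,\|\zeta'\|$ be sufficiently small, and let $q$ be a smooth nonnegative integrable function. Then*

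$$\|(\mathrm{id}+\zeta)_\#q-(\mathrm{id}+\zeta')_\#q\|_{L^1}\le C\|\zeta-\zeta'\|\big(\|q\|_{L^1}+\|\nabla q\|_{L^1}\big).$$

*If moreover $q$ is a probability density, $q\le3p$, $p\le2\gamma$ and $|s_p(x)|\le2|x|$, then*

$$\chi^2\big((\mathrm{id}+\zeta)_\#q\,|\,p\big)\le\chi^2(q|p)+C\|\zeta\|.$$

*Proof of Theorem 3.1.* In Example 1, take

$$j=1,\qquad n=n_1=\lceil A(\log T)^{1/\alpha}\rceil,\qquad w_1=\frac{\delta}{4n^2}.$$

Choose the constant $A$ large. For large $T$, Theorem 2.2 shows that $\mathbb Q^\star$ is a $(T^{-3},r)$-saddle, with $r\ge r_0$ for a constant $r_0>0$. By (5) we may take $\Lambda=Cn$, and the second moment of $\mathbb Q^\star$ is bounded. Thus (7) holds for large $T$.

Theorem 2.3 provides $\zeta$ and $\zeta'$, whose norms tend to zero as $T\to\infty$. By Lemma 3, both $\mathbb Q^\zeta$ and $\mathbb Q^{\zeta'}$ have $\chi^2$-divergence at most $\delta/2$ from $\mathbb P$. Their densities are smooth, so both pairs belong to $\mathcal C_\delta$. Part (ii) gives $\mathrm{KSD}(\mathbb P,\mathbb Q'_T)\ge c/n$. ∎

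*Proof of Theorem 3.2.* Keep $\mathbb P$, $\mathbb Q^\star$, $S$ and $E$ from the previous proof. The trace norm of $S$ is bounded, so $\dim E\le CT$.

Let $\widehat{\mathbb Q}$ be the empirical measure of $N$ independent draws from $\mathbb Q^\star$. Both $\xi_x$ and $M_x$, the latter in Hilbert–Schmidt norm, have bounded second moments under $\mathbb Q^\star$. By the Markov and Chebyshev inequalities, with probability at least $1/2$,

$$\int|x|^2d\widehat{\mathbb Q}\le C,\qquad\|F(\widehat{\mathbb Q})\|+\|M(\widehat{\mathbb Q})-S\|_{\rm op}\le2T^{-3}+CN^{-1/2}\le CT^{-5/2}.$$

On this event $\widehat{\mathbb Q}$ is a $(CT^{-5/2},r)$-saddle with the same operator $S$, and (7) holds. Theorem 2.3 gives $\zeta'\in E$, with $\|\zeta'\|\le1/T$, such that the particle system started at $(\mathrm{id}+\zeta')_\#\widehat{\mathbb Q}$ has KSD at least $3c/n$ at time $T$.

In the proof of Theorem 2.3, the particles stay within distance $1$ of the sampled points. Equation (4) has Lipschitz constant $C$ as long as they stay within distance $2$. Hence, for $C_1$ large, changing $\zeta'$ by at most $e^{-C_1T}$ changes the final KSD by at most $e^{-T}\le c/n$.

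The ball $\{\zeta\in E:\|\zeta\|\le1/T\}$ has a deterministic $e^{-C_1T}$-net with at most $e^{CT^2}$ points. Let $O$ be the set of initial configurations whose KSD at time $T$ exceeds $c/n$. It is open and invariant under permutations. By a union bound, some net point $\zeta_0$ satisfies

$$\mathbb Q_0^{\otimes N}(O)\ge\tfrac12e^{-CT^2},\qquad\text{where }\mathbb Q_0=\mathbb Q^{\zeta_0}.$$

Choose a smooth symmetric function $0\le\theta\le1$ supported in $O$, with $\int\theta\,d\mathbb Q_0^{\otimes N}\ge\frac14e^{-CT^2}$. Let $\mathbb L\propto\theta\,\mathbb Q_0^{\otimes N}$. Then $\mathbb L(O)=1$ and $\mathrm{KL}(\mathbb L|\mathbb Q_0^{\otimes N})\le CT^2$.

The variational formula for relative entropy, applied to $\log(d\mathbb Q_0^{\otimes N}/d\mathbb P^{\otimes N})$, gives

$$\mathrm{KL}(\mathbb L|\mathbb P^{\otimes N})\le2\,\mathrm{KL}(\mathbb L|\mathbb Q_0^{\otimes N})+N\log\big(1+\chi^2(\mathbb Q_0|\mathbb P)\big)\le CT^2+\frac{\delta N}2\le\delta N.\qquad∎$$

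*Proof of Theorem 3.3.* We use the two-point method of Le Cam (1973). Apply the construction for Theorem 3.1 with $T=(2/r_0)\log N$, so that $n\le C(\log\log N)^{1/\alpha}$.

Since $\|\nabla q^\star\|_{L^1}\le Cn$, Lemma 3 bounds the total variation distance between $\mathbb Q^\zeta$ and $\mathbb Q^{\zeta'}$ by $Cne^{-rT}\le1/(2N)$. We can therefore couple the two initial samples so that they coincide with probability at least $1/2$. On that event the two particle systems coincide at all times. The triangle inequality and Theorem 2.3(iii) give

$$\mathbb E\big[d_{\rm BL}(\mathbb Q_T^N,\mathbb Q_T)\big]+\mathbb E\big[d_{\rm BL}(\mathbb Q_T'^N,\mathbb Q'_T)\big]\ge\tfrac12d_{\rm BL}(\mathbb Q_T,\mathbb Q'_T)\ge\frac cn.\tag{14}$$

One of the two initial laws thus satisfies the first bound.

The function $u$ in Theorem 2.3(iii) does not depend on time. Integrating over $[0,T]$ gives $d_{\rm BL}(\overline{\mathbb Q}_T,\overline{\mathbb Q}{}'_T)\ge c/(nT)$. The same coupling then proves the second bound. ∎

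*Proof of Lemma 3.* For $s\in[0,1]$, the maps $\Theta_s=\mathrm{id}+\zeta+s(\zeta'-\zeta)$ are diffeomorphisms that are $C^2$-close to the identity. The densities $q_s=(\Theta_s)_\#q$ solve

$$\partial_sq_s=-\operatorname{div}\big(q_s\,(\zeta'-\zeta)\circ\Theta_s^{-1}\big).$$

A change of variables gives $\|\nabla q_s\|_{L^1}\le C(\|q\|_{L^1}+\|\nabla q\|_{L^1})$. Integrating in $s$ proves the first claim.

For the second, a change of variables gives

$$1+\chi^2\big((\mathrm{id}+\zeta)_\#q\,|\,p\big)=\int\frac{q(x)^2\,dx}{p(x+\zeta(x))\det(I+\nabla\zeta(x))}\le\int\frac{q^2}p\,e^{C\|\zeta\|(1+|x|)}\,dx.$$

The claim follows because $q^2/p\le18\gamma$. ∎

## D Proofs of Theorems 3.4 and 3.5

*Proof of Theorem 3.4.* Set $n_0=0$ and $w_j=e^{-(\log n_j)^2}$. Choose the positive integers $n_j$ inductively so that

$$n_j\ge\max(2n_{j-1},n_\star),\qquad c_\star n_j^2\ge1,\qquad w_jn_j^3\le2^{-j}\,\frac\delta4\,e^{-n_{j-1}^2}.$$

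Here $n_\star$ and $c_\star$ are given by Theorem 2.2, and depend only on the earlier choices. Let

$$p(x)\propto\gamma(x)\Big(1+\sum_{i\ge1}w_i\cos(n_ix^{(1)})\Big).$$

The bounds (5) hold for $p$. Since $\sum_iw_in_i^m<\infty$ for every $m$, each derivative of $\log p$ of order at least two is bounded. In particular we may take $\Lambda=C$.

Let $p_j$ and $\mathbb Q_j^\star$ be given by Example 1 with the first $j$ ripples. The difference $\log p-\log p_j$ has $C^2$ norm at most $Ce^{-n_j^2}$. Replacing $p_j$ by $p$ therefore changes $F(\mathbb Q_j^\star)$ and $M(\mathbb Q_j^\star)$ by at most $Ce^{-n_j^2}$. For large $j$, the law $\mathbb Q_j^\star$ is thus a $(Ce^{-cn_j^\alpha},r_j)$-saddle for $p$, with $r_j\ge w_j$. Its density is at most $3p$, and $\chi^2(\mathbb Q_j^\star|\mathbb P)\le\delta/3$.

Take $T_j=\exp(n_j^{\alpha/2})$ and $N_j=\lfloor\exp(\sqrt{T_j})\rfloor$. For large $j$, condition (7) holds, and $N_jn_je^{-r_jT_j}\to0$. By Lemma 3, the two initial laws given by Theorem 2.3 are admissible.

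Part (ii) of that theorem gives a KSD at least $cw_j^2$ at time $T_j$. Part (iii) and the coupling used in (14) give an expected distance at least $cw_j^3$. Finally, $\log n_j$ is of the same order as both $\log\log T_j$ and $\log\log\log N_j$. ∎

*Proof of Theorem 3.5.* Let $m_j=2^{-j}$ for $j\ge1$. Choose large $T_j\to\infty$ and set $N_j=\lfloor e^{r_0T_j/2}\rfloor$, in such a way that $b(T_j)$ and $b(N_j)$ are at most $m_j/j$.

The construction for Theorem 3.1 with horizon $T_j$ provides a frequency $n_j\le C(\log T_j)^{1/\alpha}$, a target $p_j$ and a saddle $\mathbb Q_j^\star$. It also provides two perturbations $\zeta_j^0=\zeta$ and $\zeta_j^1=\zeta'$, and a test function $u_j$. Let $f_j\in\mathcal H$ be a unit field attaining the KSD in Theorem 2.3(ii).

**The target and the initial law.** Place points $o_1,o_2,\dots$ in increasing order along the first axis. Let $G_j$ be the distance from $o_j$ to the nearest other point. These distances will be chosen large.

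Let $(\theta_j)$ be a smooth partition of unity in the variable $x^{(1)}$ that passes from $\theta_j$ to $\theta_{j+1}$ on the middle third of the gap between $o_j$ and $o_{j+1}$, using a rescaled fixed profile. Define $p\propto e^{-V}$ by

$$V(x)=-\sum_j\theta_j(x^{(1)})\log\big(m_jp_j(x-o_j)\big).$$

By convexity, $e^{-V}\le\sum_jm_jp_j(\cdot-o_j)$, which is integrable. On a gap of length $g\ge1$, the difference of the two potentials being joined depends only on $x^{(1)}$. This difference is $O(g^2)$, with first derivative $O(g)$ and second derivative $O(1)$. Hence $\|\nabla^2V\|_\infty\le C$.

Let $\chi_j$ be a smooth cutoff with values in $[0,1]$ and bounded gradient, equal to $1$ on $\{|x|\le G_j/8\}$ and supported in $\{|x|\le G_j/4\}$. For $\sigma\in\{0,1\}^{\mathbb N}$, set

$$\widetilde{\mathbb Q}_0=\sum_jm_j\,\big(o_j+\mathrm{id}+\zeta_j^{\sigma_j}\big)_\#(\chi_j\mathbb Q_j^\star),\qquad\mathbb Q_0=\widetilde{\mathbb Q}_0/Z.$$

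The total mass $Z$ does not depend on $\sigma$, and lies in $[1/2,1]$ when the gaps are large. The $j$-th component is supported in the ball $B(o_j,G_j/3)$, on which $e^{-V}=m_jp_j(\cdot-o_j)$. Consequently $\chi^2(\mathbb Q_0|\mathbb P)<\infty$ and $\int|s_p|\,d\widetilde{\mathbb Q}_0\le C$.

**Decoupling.** Equation (4) also makes sense for the finite measure $\widetilde{\mathbb Q}_0$, and $\mathbb Q_t=\widetilde{\mathbb Q}_{t/Z}/Z$. By the linear growth of its right side, all displacements and $\int|s_p|\,d\widetilde{\mathbb Q}_t$ are at most $Ce^{Ct}$, uniformly in the gaps and in $\sigma$.

Fix $j$, restrict to $t\le T_j/m_j$, and let $G_j\to\infty$. The $j$-th component remains in $B(o_j,G_j/3)$, where the score is exactly that of $p_j(\cdot-o_j)$. All other components remain outside $B(o_j,2G_j/3)$. Since $\kappa$ and $\nabla\kappa$ vanish at infinity, their contribution to the velocity of the $j$-th component tends to zero. The cutoff error $\int(1-\chi_j)(1+|x|)\,d\mathbb Q_j^\star$ also tends to zero.

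By Grönwall's lemma, the trajectories of the $j$-th component, translated by $-o_j$, therefore converge uniformly to those of the isolated flow at time $m_jt$. Moreover, $f_j$ and $\nabla f_j$ vanish at infinity and $u_j$ has compact support. The contribution of the other components to the integrals of $\mathcal T_p[f_j(\cdot-o_j)]$ and $u_j(\cdot-o_j)$ thus tends to zero.

These limits are uniform in $\sigma$ and in the other gaps. We can therefore fix all gaps so large that, for every $j$ and $\sigma$, the following hold at time $t_j=ZT_j/m_j\ge T_j$:

(a) if $\sigma_j=1$, then $\mathrm{KSD}(\mathbb P,\mathbb Q_{t_j})\ge cm_j/n_j$;

(b) changing $\sigma_j$ alone changes $\mathbb Q_{t_j}$ by at least $cm_j/n_j$ in $d_{\rm BL}$.

**Choice of $\sigma$.** By Lemma 3, changing $\sigma_j$ alone changes $\mathbb Q_0$ by at most $Cn_je^{-r_0T_j}\le1/(2N_j)$ in total variation. By (b) and the coupling used in (14), whatever the other coordinates of $\sigma$, at least one value of $\sigma_j$ gives

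$$\mathbb E\big[d_{\rm BL}(\mathbb Q_{t_j}^{N_j},\mathbb Q_{t_j})\big]\ge cm_j/n_j.\tag{15}$$

Now draw the $\sigma_j$ as independent fair bits. Each inequality (15) holds with probability at least $1/2$, so infinitely many of them hold with probability at least $1/2$. Also, $\sigma_j=1$ infinitely often almost surely. Fix a sequence $\sigma$ with both properties.

We have $n_j\le C(\log t_j)^{1/\alpha}$ and $n_j\le C(\log\log N_j)^{1/\alpha}$, while $b(t_j)$ and $b(N_j)$ are at most $m_j/j$. For large $j$, statement (a) and inequality (15) give the two claims. ∎
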